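\documentclass[10pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Deg}{Deg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\title{Counting Dope Matrices with More than Two Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dope matrix of a degree-$n$ complex polynomial at $m$ distinct points records which derivatives vanish at which points. Alon, Kravitz, and O'Bryant characterized and counted these matrices for $m=2$, and Bisain did so for generic points. We show that for every fixed $m\ge3$ the number of all dope matrices has order $n^{-3/2}\rho_m^n$, where $\rho_m=m^m/(m-1)^{m-1}$, and that the implied factor is $m^{\Theta(m)}$ throughout the range $m\le n^2$. We also prove that the $2$-row characterization holds approximately for every tuple of points, so that every tuple has the same growth rate $\rho_m$. Finally, we show that it holds exactly for transcendental geometric progressions, which answers a question about equivalent tuples.
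\end{abstract}

\section{Introduction}
Fix a polynomial $P\in\CC[x]$ of degree $n$ and a tuple $\Lambda=(\lambda_1,\dots,\lambda_m)$ of distinct complex numbers. Building on work of Nathanson~\cite{Nathanson}, Alon, Kravitz, and O'Bryant~\cite{AKO} introduced the \emph{dope matrix} $D_P(\Lambda)$. Its rows are indexed by $i\in[1,m]$ and its columns by $j\in[0,n]$, and its $(i,j)$ entry is $1$ when $P^{(j)}(\lambda_i)=0$ and $0$ otherwise. Write $\D_n(\Lambda)$ for the set of matrices obtained as $P$ varies, and $\D_n^m$ for the set obtained as both $P$ and $\Lambda$ vary.

A $\{0,1\}$-matrix satisfies \emph{Condition T} if its last $k+1$ columns contain at most $k$ ones, for every $k$. Let $T_n^m$ be the number of such $m\times(n+1)$ matrices. The main theorem of~\cite{AKO} says that Condition T characterizes $\D_n^2$, whence $|\D_n^2|=\binom{2n+1}{n}$. Bisain~\cite{Bisain} proved that it also characterizes $\D_n(\Lambda)$ whenever $\Lambda$ is \emph{generic}, meaning that its entries are algebraically independent. For $m\ge3$, his enumeration shows that $T_n^m$ has order $n^{-3/2}\rho_m^n$, where
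$$\rho_m=\frac{m^m}{(m-1)^{m-1}}.$$

For special tuples with $m\geq 3$, Condition T is neither necessary nor sufficient, and \cite[Problem 16]{AKO} asks for the size of $\D_n^m$. For fixed $m$, the best previous bounds are Bisain's:
\begin{equation}\label{eq:bisain}
T_n^m\le|\D_n^m|\le\binom{mn}{n}\left(\Big(\frac{n^2+n+2}{2}\Big)^m+n\right).
\end{equation}
The two sides differ by a factor of order $n^{2m+1}$. Our main result replaces this factor by one that does not depend on $n$ and has the correct type of growth in $m$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that for all $m\ge3$ and $n\ge\sqrt m$,
$$c\,m^{cm}\,\frac{\rho_m^n}{n^{3/2}}\le|\D_n^m|\le m^{Cm}\,\frac{\rho_m^n}{n^{3/2}}.$$
The upper bound holds for all $n\ge1$.
\end{theorem}

\begin{corollary}\label{cor:fixed}
For each fixed $m\ge3$, the number of $m\times(n+1)$ dope matrices is $\Theta_m(n^{-3/2}\rho_m^n)$.
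\end{corollary}

For example, $|\D_n^3|$ has order $n^{-3/2}(27/4)^n$, whereas the upper bound in~\eqref{eq:bisain} has order $n^{11/2}(27/4)^n$. The upper bound in Theorem~\ref{thm:main} is stronger than~\eqref{eq:bisain} once $n$ exceeds a fixed power of $m$. It gives no improvement when $m$ is comparable to $n$ or larger, and we do not determine the best constants in the exponents.

We next extend both directions of the $2$-row characterization, in approximate form, to arbitrary tuples. Condition T is nearly necessary: a typical dope matrix misses it by a number of entries that is bounded independently of $n$.

\begin{theorem}\label{thm:necessary}
There is an absolute constant $C$ such that the following holds for all $m\ge3$ and $n,d\ge1$. Apart from a proportion of at most $(m^C/d)^m$, every matrix in $\D_n^m$ can be made to satisfy Condition T by changing at most $d$ ones to zeros.
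\end{theorem}

Condition T is also nearly sufficient, even when the tuple is prescribed.

\begin{theorem}\label{thm:sufficient}
Let $m\ge3$ and $\varepsilon>0$, and let $n$ be sufficiently large in terms of $m$ and $\varepsilon$. For every $m$-tuple $\Lambda$ of distinct complex numbers, all but at most $\varepsilon T_n^m$ of the $m\times(n+1)$ matrices satisfying Condition T differ from a member of $\D_n(\Lambda)$ in at most $\varepsilon n$ entries. Consequently, for fixed $m$ and uniformly in $\Lambda$,
$$|\D_n(\Lambda)|=\rho_m^{\,n-o(n)}.$$
\end{theorem}

The entropy bound of \cite[Theorem 5]{AKO} reads $|\D_n(\Lambda)|\le\rho_m^n$, so its exponential rate is sharp for \emph{every} $\Lambda$. This includes $\Lambda=(0,1,\dots,m-1)$, for which an estimate was requested in \cite[Section 8]{AKO}.

Finally, the exact characterization holds for some tuples that are far from generic.

\begin{theorem}\label{thm:geometric}
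If $t$ is transcendental, then for all $m$ and $n$ the set $\D_n(1,t,\dots,t^{m-1})$ consists of exactly the $m\times(n+1)$ matrices satisfying Condition T.
\end{theorem}

It is asked in \cite[Section 8]{AKO} whether two tuples with the same dope matrices in every degree must be related by an affine map and an automorphism of $\CC$. For $m\ge4$ the answer is no. Indeed, these operations preserve the relation $(\lambda_3-\lambda_2)^2=(\lambda_2-\lambda_1)(\lambda_4-\lambda_3)$, which holds for a geometric progression and fails for a generic tuple.

Section~\ref{sec:related} describes related work, and Section~\ref{sec:powers} restates the problem in terms of linear algebra. In Section~\ref{sec:upper} we prove the upper bound of Theorem~\ref{thm:main} together with Theorem~\ref{thm:necessary}, and in Section~\ref{sec:lower} we prove the lower bound. Sections~\ref{sec:fixed} and~\ref{sec:geometric} contain the proofs of Theorems~\ref{thm:sufficient} and~\ref{thm:geometric}. Section~\ref{sec:open} lists what remains open.

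\section{Related Work}\label{sec:related}

\subsection{Birkhoff Interpolation}
Condition T is a form of the P\'olya condition from Birkhoff interpolation. It is classical that an interpolation problem satisfying the P\'olya condition is uniquely solvable at generic nodes. One proof lets the nodes coalesce; see \cite[Chapters 3 and 4]{LJR} and also~\cite{Bisain}. Our limiting arguments in Sections~\ref{sec:lower} and~\ref{sec:geometric} are versions of that method.

Lorentz and Lorentz~\cite{LL} showed that as $m,n\to\infty$, almost every matrix satisfying the P\'olya condition is singular for some choice of nodes. Thus there are many special tuples, and the difficulty in Theorem~\ref{thm:main} is to control their combined contribution. The upper bounds in \cite[Theorem 4]{AKO} and~\eqref{eq:bisain} rest on the zero-pattern method of R\'onyai, Babai, and Ganapathy~\cite{RBG}. We instead combine B\'ezout's inequality with a double count of bases.

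\subsection{Sums of Powers}
Garc\'ia-Marco and Koiran~\cite{GK} observed that Birkhoff interpolation is dual to the study of linear relations among the shifted powers $(x+\lambda)^k$. We use this duality, their independence criterion for real shifts, and a Wronskian estimate of the kind found in~\cite{KKPS}. Over $\CC$, any $s$ shifted powers satisfying the P\'olya condition span a space of dimension at least $s/4$, by~\cite{KPG}. We will show that a random family on fixed nodes has almost full rank. The proof reduces modulo a prime, a device previously applied to common roots of derivatives in work on the Casas-Alvero conjecture~\cite{GLSW}.

\section{Shifted Powers}\label{sec:powers}
From now on $m\ge3$, and we abbreviate $\rho=\rho_m$ and $T_n=T_n^m$. Note that $m\le\rho\le\mathrm em$. The constants implied by $O$, $\ll$, and $\asymp$ are absolute.

A \emph{pattern} is a finite set $S$ of pairs $(i,k)$ with $i\in[1,m]$ and $k\ge0$. We call $i$ the \emph{row} and $k$ the \emph{level}, and we use subscripts to restrict levels, as in $S_{\le k}$ and $S_{(k,l]}$. We identify an $m\times(n+1)$ matrix with the pattern in $E_n=[1,m]\times[0,n]$ that contains $(i,n-j)$ when the $(i,j)$ entry is $1$. Condition T then says that $|S_{\le k}|\le k$ for all $k\ge0$.

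Given $\Lambda$, attach to $(i,k)$ the polynomial $v_{i,k}=(x+\lambda_i)^k$. The span, rank, and independence of a pattern refer to the corresponding family of polynomials. The \emph{closure} of $S$ is $\cl S=\{e:v_e\in\Span S\}$.

Let $\Pi_k$ be the space of polynomials of degree at most $k$. Each $P\in\Pi_n$ defines a linear functional $L$ on $\Pi_n$ by $L(x^k)=k!\,P^{(n-k)}(0)$, and every functional arises in this way. By Taylor's formula, $L(v_{i,k})=k!\,P^{(n-k)}(\lambda_i)$. So $\D_n(\Lambda)$ consists of the sets $\{e\in E_n:L(v_e)=0\}$ with $L(1)\ne0$. Equivalently,
$$\D_n(\Lambda)=\{Z\subseteq E_n:\ \cl Z=Z,\ 1\notin\Span Z\}.$$
In particular, a dope pattern $Z$ has no element of level $0$ and satisfies $\rk Z_{\le k}\le k$.

For a finite-dimensional space $W$ of polynomials, let $\Deg W$ be the set of degrees of its nonzero members. The number of elements of $\Deg W$ that are at least $k$ equals the dimension of $W$ modulo $\Pi_{k-1}$. Differentiating $h$ times has kernel $\Pi_{h-1}$ and sends $v_{i,k}$ to a nonzero multiple of $v_{i,k-h}$ when $k\ge h$. We call this operation \emph{shifting}.

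We will use the following two results.

\begin{theorem}[{\cite[Lemma 2.3, Theorem 1.2, and Section 2.5]{Bisain}}]\label{thm:B}
\leavevmode
\begin{enumerate}
\item[(a)] If $\Lambda$ is generic and $|S_{\le k}|\le k+1$ for all $k\geq 0$, then $S$ is independent.
\item[(b)] For $0\le j\le n$, exactly $\frac{j+1}{n+1}\binom{m(n+1)}{n-j}$ patterns of size $n-j$ in $E_n$ satisfy Condition T. The total $T_n$ is at most four times the term with $j=0$.
\end{enumerate}
\end{theorem}

Part (a) is valid for any number of rows, and by a change of variable it applies to affine images of generic tuples. Stirling's formula and part (b) give
\begin{equation}\label{eq:T}
\binom{mN}{N}\asymp N^{-1/2}\rho^N\qquad\text{and}\qquad T_N\asymp N^{-3/2}\rho^N\qquad(N\ge1).
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{GK}}]\label{thm:GK}
Suppose that $\lambda_i$ is real for every row $i$ that meets $S$. If $|S_{<j}|+|S_{<j-1}|\le j$ for all $j\ge1$, then $S$ is independent. In particular, this holds if $|S_{<j}|\le\lceil j/2\rceil$ for all $j\ge1$.
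\end{theorem}

\section{The Upper Bound}\label{sec:upper}
A dope pattern can be recovered from one of its bases together with a variety that describes how $\Lambda$ is special. We will show that whenever there are many possibilities for this variety, the pattern has correspondingly many bases. The source of these bases is that linear relations are long.

\begin{proposition}\label{prop:long}
Suppose that a nontrivial linear relation among the $v_e$ has highest level $k$, and let $0\le h\le k$. Then at least $\sqrt{k-h+1}$ of its nonzero terms have level at least $h$.
\end{proposition}

\begin{proof}
By shifting we may assume that $h=0$, and the case $k=0$ is trivial. In the support of the relation, choose a minimal dependent set containing an element of level $k$. Let it have $s$ elements, whose levels sum to $\sigma$. It meets at least two rows, and the Wronskians of its $(s-1)$-element subsets are nonzero scalar multiples of a single polynomial $w\neq0$.

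Omitting an element of level $k$ shows that $\deg w\le\sigma-k$. Omitting an element outside row $i$ shows that $w$ vanishes at $-\lambda_i$ to order at least $\sum(l-s+2)$, where the sum is over the chosen elements $(i,l)$ in row $i$. Summing over $i$ gives $\sigma-s(s-2)\le\sigma-k$, so $s^2\ge k+1$.
\end{proof}

We now attach some data to each $Z\in\D_n^m$, making all choices once and for all. Fix $\Lambda$ with $Z\in\D_n(\Lambda)$. List the elements of $Z$ in nondecreasing order of level, and call an element \emph{redundant} if its polynomial is in the span of the earlier ones. Let the redundant elements be $e_1,\dots,e_\nu$, with levels $1\le k_1\le\dots\le k_\nu$, and put $k_0=0$. Call $a\in[0,\nu]$ a \emph{break} if $a\in\{0,\nu\}$ or $k_{a+1}\ge(1+1/m)k_a$. For a break $a$, the redundant elements of $Z_{\le k_a}$ are exactly $e_1,\dots,e_a$.

We define an irreducible variety $V_a\ni\Lambda$ for each break $a$. Let $V_0=\CC^m$. For consecutive breaks $a'<a$, let $V_a$ be an irreducible component containing $\Lambda$ of the closed set
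$$\{\Lambda'\in V_{a'}:\ \rk_{\Lambda'}Z_{\le k_a}\le\rk_\Lambda Z_{\le k_a}\}.$$
Let $s_a\le m$ be the codimension of $V_a$ in $\CC^m$, and choose a break $q$ that maximizes $q-20s_q$. Then
\begin{equation}\label{eq:q}
\nu-q\le20m,\qquad\text{and}\qquad q-a\ge20(s_q-s_a)\ \text{ for every break }a.
\end{equation}
Put $V=V_q$ and $s=s_q$. Define $\kappa=(\kappa_1,\dots,\kappa_s)$ by $\kappa_j=k_a$, where $a$ is the first break with $s_a\ge j$.

A \emph{skeleton} of $Z$ is a set $Y$, obtained from $Z$ by deleting $q$ elements of level at most $k_q$, such that $Y_{\le k_a}$ is a basis of $Z_{\le k_a}$ at $\Lambda$ for every break $a\le q$. One example is $Z\setminus\{e_1,\dots,e_q\}$. Every skeleton has $|Y|-\rk Y=\nu-q\le20m$, so
\begin{equation}\label{eq:skeleton}
|Y_{\le k}|\le k+20m\qquad\text{for all }k\ge0.
\end{equation}

\begin{proposition}\label{prop:decode}
Given $q$, $\kappa$, and a pattern $Y$, at most $\prod_{j}2m\kappa_j^3$ dope patterns with data $(q,\kappa)$ have $Y$ as a skeleton.
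\end{proposition}

\begin{proof}
We first show that $Y$, $q$, and $V$ determine $Z$. Let $\cl_V$ denote closure at the generic point of $V$. The set $Y_{\le k_q}$ is independent at $\Lambda\in V$, so $\cl_V Y_{\le k_q}\subseteq\cl_\Lambda Y_{\le k_q}=Z_{\le k_q}$. Equality holds because $Z_{\le k_q}$ has rank at most $|Y_{\le k_q}|$ throughout $V$. Hence $Z$ is the unique set of size $|Y|+q$ in the increasing chain of sets $Y\cup\cl_VY_{\le k}$, $k\geq 0$.

It remains to count the possibilities for $V$. We claim that there are irreducible varieties $\CC^m=W_0\supset\dots\supset W_s=V$ and elements $f_j\in[1,m]\times[1,\kappa_j]$ such that $W_j$ is a component of $W_{j-1}\cap\{g_j=0\}$. Here $g_j$ is the first maximal minor, in a fixed order, of the coefficient matrix of $Y_{\le\kappa_j}\cup\{f_j\}$ that does not vanish identically on $W_{j-1}$.

Take consecutive breaks $a'<a\le q$, and start from $W_{s_{a'}}=V_{a'}$. Let $s_{a'}<j\le s_a$, so that $\kappa_j=k_a$, and suppose that $W_{j-1}$ has codimension $j-1$ and $V_a\subsetneq W_{j-1}\subseteq V_{a'}$. Since $V_a$ is a component of the set that defines it, the generic rank of $Z_{\le k_a}$ on $W_{j-1}$ exceeds $|Y_{\le k_a}|$. The set $Y_{\le k_a}$ is generically independent on $W_{j-1}$, so it remains so after we add a suitable $f_j\in Z_{\le k_a}\setminus Y$. The resulting minor $g_j$ vanishes on $V_a$. Let $W_j$ be a component of $W_{j-1}\cap\{g_j=0\}$ containing $V_a$. It has codimension $j$, so this process reaches $W_{s_a}=V_a$. This proves the claim.

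There are $m\kappa_j$ choices for $f_j$, and $\deg g_j\le\kappa_j(\kappa_j+1)\le2\kappa_j^2$. By B\'ezout's inequality, the sum of the degrees of all possible $W_j$ is at most $2m\kappa_j^3$ times the corresponding sum for $W_{j-1}$. The proposition follows.
\end{proof}

\begin{proposition}\label{prop:many}
A dope pattern with data $(q,\kappa)$ has at least $m^{-O(m)}(q+1)^{5m}\prod_j\kappa_j^5$ skeletons.
\end{proposition}

\begin{proof}
Let $J$ consist of the last $\min(q,20m)$ integers of $[1,q]$, and put $K=\prod_{i\in J}k_i$. Start with $Y=Z\setminus\{e_1,\dots,e_q\}$. We make one exchange for each $i\in J$, in increasing order, maintaining the property that $Y_{\le k}$ is a basis of $Z_{\le k}$ for $k_i\le k\le k_q$.

At step $i$, insert $e_i$. This creates a relation with highest level $k_i$. Delete any element $e_i'$ of its support whose level exceeds $mk_i/(m+1)$; the choice $e_i'=e_i$ is allowed. By Proposition~\ref{prop:long}, there are at least $\sqrt{k_i/(m+1)}$ choices. The exchange preserves the stated property. For a break $a<i$ it does not affect $Y_{\le k_a}$, since $k_a\le mk_i/(m+1)$. So $Y$ remains a skeleton.

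The deleted elements are distinct, and the final skeleton determines the set $\{e_i':i\in J\}$. Each skeleton therefore arises at most $(20m)!$ times, and there are at least $m^{-O(m)}K^{1/2}$ skeletons. It now suffices to prove the two bounds
\begin{equation}\label{eq:K}
K\ge m^{-O(m)}(q+1)^{20m}\qquad\text{and}\qquad K\ge\mathrm e^{-O(m)}\prod_j\kappa_j^{20},
\end{equation}
and to multiply their fourth roots.

The first bound is trivial if $q<40m$. Otherwise $k_i\ge i/m\ge q/(2m)$ for each of the $20m$ indices $i\in J$, which gives the bound.

For the second, fix $j\in[1,s]$ and consider the $20$ integers $i$ with
$$q-20(s-j+1)<i\le q-20(s-j).$$
Let $a\le q$ be the first break with $s_a\ge j$, and let $a'$ be the preceding break. Since $s_{a'}\le j-1$, \eqref{eq:q} gives $i>a'$. Also $i>q-20m\ge a-20m$, and in particular $i\in J$. If $i\ge a$, then $k_i\ge\kappa_j$. If $i<a$, then none of $i,\dots,a-1$ is a break, so $\kappa_j=k_a\le(1+1/m)^{20m}k_i\le\mathrm e^{20}k_i$. These blocks of $20$ indices are disjoint for different $j$, and the second bound in~\eqref{eq:K} follows.
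\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}, and of Theorem~\ref{thm:necessary}]
Raising every level by $20m$ turns a pattern satisfying~\eqref{eq:skeleton} into one satisfying Condition T. By~\eqref{eq:T}, at most $T_{n+20m}\le m^{O(m)}T_n$ patterns can therefore occur as skeletons. Counting pairs $(Z,Y)$ with Propositions~\ref{prop:decode} and~\ref{prop:many}, we find that at most
$$m^{O(m)}\,T_n\,(q+1)^{-5m}\prod_j\kappa_j^{-2}$$
dope patterns have data $(q,\kappa)$. The sum of $\prod_j\kappa_j^{-2}$ over all sequences of at most $m$ positive integers is less than $2^{m+1}$. So at most $m^{O(m)}(q+1)^{-5m}T_n$ dope patterns have a given value of $q$. Summing over $q$ gives $|\D_n^m|\le m^{O(m)}T_n$, which is the upper bound.

Deleting the $\nu$ redundant elements of $Z$ leaves an independent set, and this set satisfies Condition T because $\rk Z_{\le k}\le k$. If $\nu>d\ge40m$, then $q>d/2$ by~\eqref{eq:q}. The number of such $Z$ is at most $m^{O(m)}d^{-m}T_n$, and $T_n\le|\D_n^m|$. For $d<40m$, Theorem~\ref{thm:necessary} is trivial once $C$ is large.
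\end{proof}

\section{The Lower Bound}\label{sec:lower}
We will place a small proportion of the points at roots of the derivatives of a real polynomial of low degree. This gives $m^{\Omega(m)}$ choices for the lowest levels. The task is to show that so special a tuple loses only a constant factor on the remaining levels.

Let $\lambda_1,\dots,\lambda_\mu$ be distinct reals, and let $\lambda_{\mu+1},\dots,\lambda_m$ be algebraically independent over $\QQ(\lambda_1,\dots,\lambda_\mu)$. Write $S^*$ for the part of a pattern $S$ in the first $\mu$ rows, and set
$$M_k=M_k(S)=\max_{l\ge0}\big(2|S^*_{(k,k+l]}|-l\big)\geq 0.$$
Call $S$ \emph{sturdy} if $|S_{\le k}|+M_k\le k$ for all $k\ge0$.

\begin{proposition}\label{prop:sturdy}
If $S$ is sturdy, then $Y=S\cup\{e\}$ is independent for every $e$.
\end{proposition}

\begin{proof}
The case $k=0$ of the definition gives $|S^*_{<j}|\le\lceil j/2\rceil-1$ for $j\ge1$, so $Y^*$ is independent by Theorem~\ref{thm:GK}. Let $\Delta=\Deg\Span Y^*$, so that $|\Delta|=|Y^*|$.

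Fix $k\geq 0$, and delete the $M_k$ lowest elements of $S^*_{>k}$ (all of them, if there are fewer). For every $l$, at most $l/2$ of the remaining elements have level in $(k,k+l]$. By shifting and Theorem~\ref{thm:GK}, the remaining elements are independent modulo $\Pi_k$. So at least $|S^*_{>k}|-M_k$ elements of $\Delta$ exceed $k$, and hence
$$|\Delta\cap[0,k]|+|(Y\setminus Y^*)_{\le k}|\le|S_{\le k}|+M_k+1\le k+1.$$
Theorem~\ref{thm:B}(a), applied to $(0,\lambda_{\mu+1},\dots,\lambda_m)$, now shows that the monomials $x^d$ with $d\in\Delta$ and the polynomials $v_f$ with $f\in Y\setminus Y^*$ form an independent family.

Choose a basis $(w_d)_{d\in\Delta}$ of $\Span Y^*$ with $w_d$ monic of degree $d$. As $\tau\to\infty$ we have $\tau^{-d}w_d(\tau x)\to x^d$, so for large $\tau$ the $w_d(\tau x)$ and the $v_f$ are independent. Substituting $x/\tau$ for $x$, we see that $Y$ is independent at $(\lambda_1,\dots,\lambda_\mu,\tau\lambda_{\mu+1},\dots,\tau\lambda_m)$. Thus some maximal minor is a nonzero polynomial in the last $m-\mu$ points, and by algebraic independence it does not vanish at $\Lambda$.
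\end{proof}

The next proof adapts the rotation argument behind the cycle lemma of Dvoretzky and Motzkin, which Bisain used to compute $T_n$.

\begin{proposition}\label{prop:count}
There is an absolute constant $\alpha\in(0,1/100)$ such that if $\mu\le\alpha m$ and $N\ge1$, then the number of sturdy patterns in $E_N$ is $\gg N^{-3/2}\rho^N$.
\end{proposition}

\begin{proof}
Form $S$ by including each element of $[1,m]\times[1,N]$ independently with probability $1/m$. Each outcome of size $N$ has probability $\rho^{-N}$, so $\PP(|S|=N)\gg N^{-1/2}$ by~\eqref{eq:T}. Let $\mathcal E$ be the event that
$$|S|=N\qquad\text{and}\qquad|S_{\le k}|+M_k\le k+M_0\ \text{ for all }k\ge0.$$
It suffices to show that $\PP(\mathcal E,\ M_0=0)\gg N^{-3/2}$.

Given $S$ of size $N$, extend it with period $N$ to a set $\widetilde S$ on all positive levels. The function
$$k\mapsto|\widetilde S_{\le k}|-k+\max_{0\le l\le N}\big(2|\widetilde S^*_{(k,k+l]}|-l\big)$$
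has period $N$. If it is largest at $k_0$, then the cyclic rotation of $S$ that begins at level $k_0+1$ lies in $\mathcal E$. Hence $\PP(\mathcal E)\gg N^{-3/2}$.

If $M_0=j\ge1$, then there are $l\in[1,N]$ and $s\ge1$ with $|S^*_{\le l}|=s$ and $j=2s-l$. Fix such $s$ and $l$, noting that $l<2s$. We have
$$\PP(|S^*_{\le l}|=s)\le\binom{\mu l}{s}m^{-s}\le(2\mathrm e\alpha)^s.$$
Condition on an outcome of $S_{\le l}$ in this event, and put $a=2s-|S_{\le l}|\le s$ and $N'=N-l+a$. If $\mathcal E$ holds with $M_0=j$, then $a\ge0$ and $|S_{(l,l+k]}|\le k+a$ for all $k$. Moving each level $l+k$ with $k\geq 1$ to level $a+k$ then turns $S_{>l}$ into a pattern in $E_{N'}$ of size $N'-j$ that satisfies Condition T.

By Theorem~\ref{thm:B}(b), a random subset of $E_{N'}$ of density $1/m$ is such a pattern with probability
$$\frac{j+1}{N'+1}\,\PP\big(\mathrm{Bin}(m(N'+1),1/m)=N'-j\big)\ll s\,(N-l+1)^{-3/2}\ll s^{5/2}N^{-3/2}.$$
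Its levels $0,\dots,a$ are empty with probability at least $4^{-s-1}$, and conditional on this it has the distribution of the translate of $S_{>l}$. Summing over $l$ and $s$, we obtain
$$\PP(\mathcal E,\ M_0\ge1)\ll N^{-3/2}\sum_{s\ge1}s^{7/2}(8\mathrm e\alpha)^s.$$
For small enough $\alpha$, this is at most $\PP(\mathcal E)/2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Since $|\D_n^m|\ge T_n$, we may assume that $m$ is large. Put $u=\lfloor\sqrt{\alpha m}\rfloor$, $\mu=u^2$, and $N=n-2u-1\ge1$.

Choose a real polynomial $Q$ of degree $2u$ such that $Q,Q',\dots,Q^{(2u-1)}$ have only simple real roots and no two of them share a root. Such a $Q$ exists. The first requirement holds on a nonempty open set, by Rolle's theorem. For $i<j$, the resultant of $Q^{(i)}$ and $Q^{(j)}$ does not vanish identically, as one sees by varying the coefficient of $x^i$.

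Partition the first $\mu$ rows into classes of size $u$, labeled $0,\dots,u-1$, and assign distinct roots of $Q^{(j)}$ to the rows of class $j$. Complete $\Lambda$ as at the start of this section. The matrix $D_Q(\Lambda)$ determines the partition, and there are $\mu!/(u!)^u\ge(u/\mathrm e)^{u^2}$ partitions.

Let $S\subseteq E_N$ be sturdy, and let $S^+$ be obtained by raising its levels by $2u+1$. By shifting and Proposition~\ref{prop:sturdy}, the set $S^+\cup\{e\}$ is independent modulo $\Pi_{2u}$ for every $e$ of level greater than $2u$. So the functional on $\Pi_{2u}$ defined by $Q$ extends to a functional on $\Pi_n$ that vanishes on $S^+$, and a general such extension vanishes at no other $v_e$ of level greater than $2u$. This gives a dope pattern that equals $D_Q(\Lambda)$ up to level $2u$ and equals $S^+$ above it. By Proposition~\ref{prop:count},
$$|\D_n^m|\gg(u/\mathrm e)^{u^2}\rho^{-2u-1}\,n^{-3/2}\rho^n.$$
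Since $(u/\mathrm e)^{u^2}=m^{\Omega(m)}$ and $\rho^{2u+1}=m^{O(\sqrt m)}$, the proof is complete.
\end{proof}

\section{Arbitrary Fixed $\Lambda$}\label{sec:fixed}
Fix $m$. Let $R$ contain each pair $(i,k)$, $k\geq 0$, independently with probability $1/m$, and put
$$r_N=r_N(\Lambda)=\EE\rk R_{<N},\qquad\theta_N=\PP(1\in\Span R_{<N}).$$
By shifting, $\PP(k\in\Deg\Span R_{<N})=\theta_{N-k}$ for $k<N$, so $r_N=\theta_1+\dots+\theta_N$. The sequence $\theta_N$ is nondecreasing. Thus both $\theta_N$ and $r_N/N$ increase to the same limit $\gamma\le1$.

\begin{proposition}\label{prop:rank}
As $N\to\infty$, we have $r_N(\Lambda)/N\to1$ uniformly over all $m$-tuples $\Lambda$ of distinct complex numbers.
\end{proposition}

The idea is that in characteristic $p$, the relations within one block of $p$ levels supply degrees that are missing from another, independent block.

\begin{proof}
Suppose first that the entries of $\Lambda$ are algebraic. Fix $\ell\geq 1$, let $p$ be a large prime, and reduce modulo a prime of $\QQ(\Lambda)$ above $p$. For large $p$, the reductions of the $\lambda_i$ are defined and distinct, and the ranks of all patterns with levels below $\ell$ are unchanged. No rank increases. We work over the residue field, but $r_N$, $\theta_N$, and $\gamma$ keep their values from characteristic $0$.

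For a pattern $S$ with levels below $p$, let $G_0(S)$ be the space of tuples $g=(g_1,\dots,g_m)$ with $g_i\in\Span\{v_{i,k}:(i,k)\in S\}$. It has dimension $|S|$. Define
$$\sigma_j(g)=\sum_i\lambda_i^{pj}g_i,\qquad G_{j+1}(S)=G_j(S)\cap\ker\sigma_j,\qquad U_j(S)=\sigma_j(G_j(S)).$$
The elements $\lambda_i^p$ are distinct, so $G_m(S)=0$ by the Vandermonde determinant. Therefore $\sum_{j<m}\dim U_j(S)=|S|$. Also $U_0(S)=\Span S$.

Take $S=R_{<p}$. Then $\EE|S|=p$ and $\EE\dim U_0(S)\le r_p\le\gamma p$. So we can fix $j\in[1,m-1]$ such that the probabilities $u_k=\PP(k\in\Deg U_j(S))$ satisfy
\begin{equation}\label{eq:u}
\sum_{k<p}u_k\ge(1-\gamma)p/m.
\end{equation}
Shifting remains valid in degrees below $p$, so
\begin{equation}\label{eq:theta}
\PP(k\in\Deg U_0(S))\ge\theta_\ell\qquad\text{for }k\le p-\ell.
\end{equation}

Now cut $R_{<p^2}$ into the independent blocks $S_b=\{(i,k):0\le k<p,\ (i,bp+k)\in R\}$, where $0\le b<p$. Since $v_{i,bp+k}=(x^p+\lambda_i^p)^bv_{i,k}$, each $g\in G_0(S_b)$ gives an element
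$$\sum_i(x^p+\lambda_i^p)^bg_i=\sum_{h=0}^b\binom bh x^{p(b-h)}\sigma_h(g)$$
of $\Span R_{<p^2}$. The binomial coefficients here are nonzero modulo $p$, and each $\sigma_h(g)$ has degree less than $p$. Consequently, for $0\le a<p-m$ we have $ap+k\in\Deg\Span R_{<p^2}$ whenever
$$k\in\Deg U_0(S_a)\qquad\text{or}\qquad k\in\Deg U_j(S_{a+j}).$$
These two events are independent. By~\eqref{eq:theta}, for $k\le p-\ell$ their union has probability at least $\theta_\ell+(1-\theta_\ell)u_k$. Summing over $a$ and $k$ and using~\eqref{eq:u} gives
$$\gamma p^2\ge r_{p^2}\ge(p-m)\Big(\theta_\ell\,p+\frac{(1-\theta_\ell)(1-\gamma)}{m}\,p-\ell\Big).$$
Divide by $p^2$, let $p\to\infty$, and then let $\ell\to\infty$. We get $\gamma\ge\gamma+(1-\gamma)^2/m$, so $\gamma=1$.

For the general case, fix $\delta>0$. The sets $\{\Lambda:r_N(\Lambda)\le(1-\delta)N\}$ are Zariski closed in the variety of tuples with distinct entries, since $r_N$ is a weighted average of finitely many ranks. They are defined over $\QQ$ and decrease with $N$, so they stabilize. The stable set has no algebraic point by the first part of the proof, so it is empty by the Nullstellensatz.
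\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
Let $S=R_{\le n}$, and write $\EE(|S|-\rk S)=\eta(n+1)$. By Proposition~\ref{prop:rank}, $\eta\to0$ uniformly in $\Lambda$. We may assume that $\varepsilon<1/2$. Form $S'$ by deleting each element of $S$ independently with probability $\delta=\varepsilon/4$.

Given $S'$, each element of $E_n\setminus S'$ lies in $S$ with probability at least $\delta/m$. At most $|S|-\rk S$ elements of $\cl S'\setminus S'$ lie in $S$. Hence
$$\EE|\cl S'\setminus S'|\le m\eta(n+1)/\delta.$$
Choose $I\subseteq S'$ independent modulo constants with $|I|\ge\rk S'-1$. Then $Z=\cl I$ belongs to $\D_n(\Lambda)$, and
$$|Z\setminus S|\le|\cl S'\setminus S'|,\qquad|S\setminus Z|\le|S\setminus S'|+(|S|-\rk S)+1.$$
For large $n$, the Hamming distance from $S$ to $\D_n(\Lambda)$ therefore has mean at most $\varepsilon n/2$. By the bounded differences inequality, it exceeds $\varepsilon n$ with probability at most $\exp(-\varepsilon^2n/(4m))$.

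A pattern in $E_n$ satisfying Condition T has at most $n$ elements, so it equals $S$ with probability at least $\rho^{-n-1}$. Thus at most $\rho^{n+1}\exp(-\varepsilon^2n/(4m))$ such patterns are at distance greater than $\varepsilon n$ from $\D_n(\Lambda)$. By~\eqref{eq:T}, this is at most $\varepsilon T_n$ for large $n$, which proves the first statement.

It follows that
$$|\D_n(\Lambda)|\sum_{i\le\varepsilon n}\binom{m(n+1)}{i}\ge T_n/2.$$
Letting $\varepsilon\to0$ gives $|\D_n(\Lambda)|\ge\rho^{n-o(n)}$. Conversely, each member of $\D_n(\Lambda)$ is the closure of a basis, and that basis satisfies Condition T. So $|\D_n(\Lambda)|\le T_n$ (compare \cite[Theorem 6]{AKO}).
\end{proof}

\section{Geometric Progressions}\label{sec:geometric}
For a pattern $S$ and $k\ge0$, define
$$\phi_S(k)=\min_{l\ge k}\big(|S_{\ge l}|+l-k\big).$$
For every tuple, the rank of $S$ modulo $\Pi_{k-1}$ is at most $\phi_S(k)$. Equality holds for affine images of generic tuples, and in particular for any two points. To see this, delete the $\max_{l\ge k}(|S_{[k,l)}|-l+k)$ lowest elements of $S_{\ge k}$. The remaining $\phi_S(k)$ elements are independent modulo $\Pi_{k-1}$, by shifting and Theorem~\ref{thm:B}(a).

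\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
Since $1=v_{1,0}$, the ranks of patterns determine $\D_n(\Lambda)$. By Bisain's characterization, it is enough to show that for $\lambda_i=t^{i-1}$ every pattern $S$ has its generic rank $\phi_S(0)$.

We work over $\QQ(t)$, and call a polynomial \emph{bounded} if its coefficients have finite limits as $t\to\infty$. We prove by induction on $i$ that every pattern $S$ in the first $i$ rows has the following properties.
\begin{enumerate}
\item[(i)] For every $k$, the rank of $S$ modulo $\Pi_{k-1}$ is $\phi_S(k)$.
\item[(ii)] The span of $S$ has a basis of monic polynomials $w_d$ of distinct degrees $d$ such that each $\lambda_i^{-d}w_d(\lambda_ix)$ is bounded.
\end{enumerate}
The case $i=1$ is clear. For $i>1$, write $S=S'\cup A$, where $A$ is the part in row $i$, and take a basis $(w_d)$ as in (ii) for $S'$. Substituting $\lambda_ix$ for $x$ turns $\Span S$ into the space $W$ generated by the polynomials $\lambda_i^{-d}w_d(\lambda_ix)$ and the polynomials $(x+1)^k$ with $(i,k)\in A$. Since $\lambda_i/\lambda_{i-1}\to\infty$, the former tend to $x^d$. So the limits of the generators form a two-row pattern $\overline S$ at the points $0$ and $1$. By (i) for $S'$,
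$$\phi_{\overline S}(k)=\min_{l\ge k}\big(\phi_{S'}(l)+|A_{\ge l}|+l-k\big)=\min_{l'\ge l\ge k}\big(|S'_{\ge l'}|+|A_{\ge l}|+l'-k\big)=\phi_S(k).$$
Rank cannot increase in the limit, so (i) holds for $S$. Moreover, $\Deg W=\Deg\Span\overline S$; call this set $\Delta$.

Take rational linear combinations $z_d$ of the generators of $W$ that tend to monic polynomials of degree $d$, for $d\in\Delta$. Their coefficients at the monomials $x^{d'}$, $d'\in\Delta$, form a square matrix that tends to a unitriangular one. Multiplying by its inverse gives a bounded basis $(z'_d)$ of $W$ for which this matrix is the identity. Since $\deg z_d'\in\Delta$, each $z'_d$ is monic of degree $d$. Undoing the substitution and rescaling gives (ii).
\end{proof}

\section{Open Problems}\label{sec:open}
Corollary~\ref{cor:fixed} gives the order of magnitude of $|\D_n^m|$ but not an asymptotic formula.

\begin{problem}
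For fixed $m\ge3$, does $|\D_n^m|/T_n^m$ converge as $n\to\infty$?
\end{problem}

For a prescribed tuple we have found only the exponential rate. We expect the $o(n)$ in Theorem~\ref{thm:sufficient} to be far from the truth.

\begin{conjecture}
For every $m$-tuple $\Lambda$ of distinct complex numbers, the ratio $|\D_n(\Lambda)|/T_n^m$ tends to a positive limit.
\end{conjecture}

For $\Lambda=(0,1,2)$ and $n=4,5,6$, the data in~\cite{AKO} give the ratios $0.840$, $0.842$, and $0.834$.

Finally, for $m/n\to\infty$ and $m\le\binom{n+1}2$, Bisain's bounds place $\log|\D_n^m|$ between $(1-o(1))m\log n$ and $(2+o(1))m\log n$, and we have not narrowed this gap. Let $h(n)$ be the largest number of distinct rows in a dope matrix with $n+1$ columns. Selecting and ordering rows shows that $|\D_n^m|\ge(h(n)-m)^m$ when $h(n)\ge m$. Taking $m=\lfloor n\log n\rfloor$, we see that the lower bound can be sharp only if the following question has a positive answer.

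\begin{problem}
Is $h(n)=n^{1+o(1)}$?
\end{problem}

It would not be enough to count common roots of derivatives. For $P=(x+1)^{n+1}-x^{n+1}$ and a root of unity $\zeta\ne1$, the derivative $P^{(j)}$ vanishes at $1/(\zeta-1)$ exactly when the order of $\zeta$ divides $n+1-j$. So on the order of $n^2$ points are roots of at least two derivatives, although only $n+1$ distinct rows occur.

\end{document}
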